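\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\o{\mathfrak{o}}
\def\<{\langle}
\def\>{\rangle}
\def\bp{\begin{pmatrix}}
\def\ep{\end{pmatrix}}
\def\Ad{\operatorname{Ad}}
\def\std{\operatorname{std}}
\def\diag{\operatorname{diag}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\SL{\operatorname{SL}}
\def\GSO{\operatorname{GSO}}
\def\GSp{\operatorname{GSp}}
\def\O{\operatorname{O}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\itPi{\mathit{\Pi}}
\def\itPsi{\mathit{\Psi}}
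\def\sfQ{\mathsf{Q}}

\title{Algebraicity of adjoint $L$-values for $\GSp_4$ via Whittaker integrals of matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.-Y. Chen's theorem on the algebraicity of $L(1,\itPi,\Ad)$ for globally generic cuspidal representations $\itPi$ of $\GSp_4$ over a totally real field. The local work reduces to Fourier inversion and Gaussian integrals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

For an elliptic newform, the completed adjoint $L$-value at $s=1$ divided by the Petersson norm is algebraic, and its formation commutes with ${\rm Aut}(\C)$ \cite{Sturm}. Chen \cite{Chen} established the counterpart of this fact for $\GSp_4$. Here we reprove his theorem in full by a shorter route.

Let $\F$ be a totally real number field with adele ring $\A$, and let $\itPi$ be an irreducible globally generic cuspidal automorphic representation of $\GSp_4(\A)$ with central character $\omega_\itPi$. At each real place $v$ we require
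\[
\itPi_v\vert_{\Sp_4(\R)} = D_{(\lambda_{1,v},\lambda_{2,v})}\oplus D_{(-\lambda_{2,v},-\lambda_{1,v})},\qquad 2-\lambda_{1,v}\le\lambda_{2,v}\le-1,
\]
where discrete series are indexed by their Blattner parameters. We also require $\itPi$ to be \emph{motivic}: $|\omega_\itPi|=|\ |_\A^{\sf w}$ for an integer ${\sf w}$ congruent to every $\lambda_{1,v}-\lambda_{2,v}$ modulo $2$.

The \emph{normalized newform} $f_\itPi=\bigotimes_vf_v$, with Whittaker function $\prod_vW_v$, is specified as follows.
\begin{itemize}
\item For finite $v$, the vector $f_v$ is a paramodular newform and $W_v(t_v)=1$. Here $t_v=\diag(d_v^{-3},d_v^{-2},1,d_v^{-1})$, and $d_v$ generates the different of $\F_v$.
\item For real $v$, the vector $f_v$ has the lowest weight $(-\lambda_{1,v},-\lambda_{2,v})$ in the minimal ${\rm U}(2)$-type of $D_{(-\lambda_{2,v},-\lambda_{1,v})}$, and $W_v(1)=I_v$, where
\end{itemize}
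\begin{align}\label{E:Iv}
\begin{split}
I_v=e^{-2\pi}\iint\frac{ds_1\,ds_2}{(2\pi i)^2}\,&2^{-s_1-s_2}\,\Gamma_\R(s_1+\lambda_{1,v}+1)\Gamma_\R(-s_2-\lambda_{2,v})\\
&\times\Gamma_\R(s_1+s_2+\lambda_{1,v}-\lambda_{2,v}+2)\Gamma_\R(s_1+s_2+\lambda_{1,v}+\lambda_{2,v}+2).
\end{split}
\end{align}
Here $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, and the contours are vertical lines on which all four arguments have positive real part. With $\varepsilon=\diag(-1,-1,1,1)$ and the Tamagawa measure, put
\[
\Vert f_\itPi\Vert=\int_{\A^\times\GSp_4(\F)\backslash\GSp_4(\A)}f_\itPi(g)f_{\itPi^\vee}(g\varepsilon_\infty)\,dg .
\]
For $\sigma\in{\rm Aut}(\C)$, let ${}^\sigma\!\itPi$ have component ${}^\sigma\!\itPi_v$ at finite $v$ and $\itPi_{\sigma^{-1}\circ v}$ at real $v$. It satisfies the same hypotheses as $\itPi$ (Lemma \ref{L:conjugate}). Let $\Q(\itPi)$ be the field fixed by all $\sigma$ with ${}^\sigma\!\itPi=\itPi$.

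\begin{thm}[Chen]\label{T:main}
For every $\sigma\in{\rm Aut}(\C)$,
\[
\sigma\left(\frac{L(1,\itPi,\Ad)}{\zeta_\F(2)\zeta_\F(4)\cdot\Vert f_\itPi\Vert}\right)=\frac{L(1,{}^\sigma\!\itPi,\Ad)}{\zeta_\F(2)\zeta_\F(4)\cdot\Vert f_{{}^\sigma\!\itPi}\Vert},
\]
where the $L$-functions and $\zeta_\F$ are completed. Consequently the ratio lies in $\Q(\itPi)$.
\end{thm}

\begin{rmk}
The proof in \cite{Chen} starts from the comparison, due to Chen and Ichino \cite{CI}, of Jiang's integral for $\GSp_4\times\GSp_4$ with the doubling integral. It then studies both families of $p$-adic zeta integrals through the list of generic representations, proves that a global theta lifting is arithmetic, and reaches the archimedean constant by globalization and the computations of \cite[\S\S\,7--8]{CI}. We need none of these steps. We keep the Rallis inner product formula \cite{GQT} and the results of Gan and Takeda \cite{GT}, which \cite{Chen} also uses, and we add the classical Rankin--Selberg formula for Petersson norms on $\GL_m$.
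\end{rmk}

\begin{rmk}
Proposition \ref{P:Petersson} below is the conjecture of Lapid and Mao \cite{LM} for $\itPi$, up to a rational factor. Furusawa and Morimoto proved that conjecture for tempered representations of $\GSp_4$ \cite[Theorem 6.3]{FM}, and \cite{LMM} treats symplectic and even orthogonal groups. The idea of transporting the formula through a theta correspondence comes from these works; see also \cite{Qiu}. We do not use their results. Taking test functions of small support gives the proposition by one argument for stable and endoscopic $\itPi$, with no temperedness assumption.

The Lapid--Mao formula does not by itself give Theorem \ref{T:main}, since it contains an unevaluated archimedean integral. The introduction of \cite{CI} regards a direct computation as out of reach, and for trivial central character the value is known through the global formula of that paper (cf.\,\cite{PSS}). We compute it locally in \S\,\ref{S:arch}. The use of $\O_{2,2}$ and the choice of Schwartz function there are taken from \cite{CI}. The local derivation appears to be new.
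\end{rmk}

\subsection{An outline of the proof}

For a vector $x\in\itPi_v$, let $a_v(x)$ be the $\psi_U$-Fourier coefficient of the normalized matrix coefficient of $x$. In \S\,\ref{S:Petersson} we show that
\[
\<f,f\>\prod_{v\in S}a_v(f_v)=r\cdot\frac{L^S(1,\itPi,\Ad)}{\zeta^S(2)\zeta^S(4)}\cdot|W_f(1)|^2,\qquad r\in\Q^\times .
\]
The analogous formula holds at both ends of the chain of theta liftings $\GSO_{2,2}\to\GSp_4\to\GSO_{3,3}$, because these groups are essentially $\GL_2\times\GL_2$ and $\GL_4$. One Fourier inversion shows that each lifting preserves it.

In \S\,\ref{S:proof} we deduce Theorem \ref{T:main}. At a finite place $a_v$ is a finite sum, so its Galois equivariance is immediate. At a real place the same Fourier inversion expresses $a_v$ by two Gaussian integrals, which are evaluated in \S\,\ref{S:arch}. The two local lemmas stated in \S\,\ref{S:Petersson} are proved in \S\,\ref{S:local}.

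\subsection{Notation and measures}\label{SS:notation}

Let $\psi$ be the standard character of $\F\backslash\A$, so that $\psi_v(x)=e^{2\pi ix}$ for real $v$. We define $\GSp_4$ by the form $\left(\begin{smallmatrix}0&{\bf 1}_2\\-{\bf 1}_2&0\end{smallmatrix}\right)$ and write $\nu$ for the similitude. On the standard maximal unipotent subgroup $U$ put $\psi_U(u)=\psi(-u_{12}-u_{24})$, and let $W_f(g)=\int_{U(\F)\backslash U(\A)}f(ug)\overline{\psi_U(u)}\,du$. Let $N_m\subset\GL_m$ be the upper triangular unipotent group, and put
\[
{\bf n}(s)=\bp1&s\\0&1\ep,\qquad{\bf m}(y)=\bp y^{1/2}&0\\0&y^{-1/2}\ep,\qquad k_\theta=\bp\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\ep .
\]

For finite $v$, the paramodular newforms of $\itPi_v$ are the non-zero vectors in the line fixed by the quasi-paramodular group ${\rm K}_v$ of minimal level \cite{RS,Okazaki}. This compact open subgroup contains $\diag(a^3,a^2,1,a)$ for all $a\in\o_v^\times$. It is unchanged when $\itPi_v$ is conjugated by ${\rm Aut}(\C)$ or twisted by a power of $|\nu|$.

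We give $\F_v$ the self-dual measure, and vector spaces and unipotent groups the product measure in their standard coordinates. Adelic groups carry Tamagawa measures, factored by means of invariant forms defined over $\Q$. The Hermitian Petersson product modulo the center is $\<\ ,\ \>$.

Let $S$ be a finite set of places containing those where $\itPi$ ramifies and a large set depending only on $\F$. Thus $S$ contains the real places and the divisors of the different, and $\A^\times=\F^\times\F_S^\times\prod_{v\notin S}\o_v^\times$. Moreover $\prod_{v\notin S}G(\o_v)$ has volume $1/\Delta_G^S$, where
\[
\Delta^S_{\SO_{2,2}}=\zeta^S(2)^2,\qquad\Delta^S_{\Sp_4}=\zeta^S(2)\zeta^S(4),\qquad\Delta^S_{\SO_{3,3}}=\zeta^S(2)\zeta^S(3)\zeta^S(4).
\]

\subsection{Weil representation}\label{SS:Weil}

We treat two pairs $(G_1,G_2)$ together. In each, $G_1$ acts on a four-dimensional space $E$, the map $\sfQ:E^n\to\mathbb G_a^3$ records the Gram matrix, and $\xi\in E^n$ is a base point. We also fix a maximal unipotent subgroup $U_1\subset G_1$ and a generic character $\psi_1$ of it.
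\begin{itemize}
\item[(e)] $E={\rm M}_{2,2}$ with the quadratic form $\det$, $n=2$, $G_1=\SO(E)$, and $G_2=\Sp_4$. We write $[h_1,h_2]$ for $x\mapsto h_1xh_2^{-1}$, and put
\[
\sfQ(x)=(\det x_1,\ \det(x_1+x_2)-\det x_1-\det x_2,\ \det x_2),\qquad\xi=\left(\bp0&1\\0&0\ep,\bp-1&0\\0&1\ep\right).
\]
The group $U_1$ consists of the $[{\bf n}(s_1),{\bf n}(s_2)]$, and $\psi_1=\psi(-s_1-s_2)$.
\item[(s)] $E$ is the standard symplectic space, $n=3$, $G_1=\Sp_4$, and $G_2=\SO_{3,3}$. Here $\sfQ(x)=(\<x_i,x_j\>)_{i<j}$, $\xi=(e_1,e_2,e_4)$, and $(U_1,\psi_1)=(U,\psi_U)$.
\end{itemize}
Let $N\simeq\mathbb G_a^3$ be the unipotent radical of the Siegel parabolic subgroup of $G_2$, and $U_2=N\rtimes N_n$. The Weil representation $\omega$ acts on Schwartz functions on $E^n$ by
\[
\omega(g)\varphi(x)=\varphi(g^{-1}x),\qquad\omega(b)\varphi(x)=\psi(b\cdot\sfQ(x))\varphi(x),\qquad\omega(m)\varphi(x)=\varphi(xm)
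\]
for $g\in G_1$, $b\in N$, and $m\in N_n$. It extends as usual to pairs of similitudes with equal factor.

Put $T_0=\sfQ(\xi)$. A linearly dependent tuple in $\sfQ^{-1}(T_0)$ has $x_1=0$. By Witt's theorem the independent ones form the orbit $G_1\xi$; in case (e), note that the reflection in ${\bf 1}_2$ fixes $\xi$. Matrix multiplication shows that
\[
u\xi=\xi\,p(u)
\]
defines a surjective homomorphism $p:U_1\to N_n$. Its kernel $U_0\simeq\mathbb G_a$ is the stabilizer of $\xi$ in $G_1$. It is central in $U_1$, and $\psi_1$ is trivial on it. The formula
\[
\psi_2(b\,p(u))=\psi(b\cdot T_0)\psi_1(u)
\]
defines a generic character of $U_2$, equal to $\psi_U$ in case (e). We choose the invariant form on $G_1$ so that $g\mapsto g^{-1}\xi$ carries the measure on $U_0\backslash G_1$ to the fibre measure $dx/d\sfQ$.

\subsection{Adjoint $L$-functions and theta lifts}\label{SS:GT}

Let $\itPi^u=\itPi\otimes|\nu|^{-{\sf w}/2}$. For a cusp form $f$ on the similitude group of $G_1$, let $\theta(f,\varphi)$ be the integral of $f$ against the theta kernel over $G_1(\F)\backslash G_1(\A)$. By \cite[Theorem 12.1]{GT} and multiplicity one \cite{JiangSoudry}, $\itPi$ has a strong lift $\itPsi$ to $\GL_4(\A)$ and is of one of two types.
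\begin{itemize}
\item[(e)] \emph{Endoscopic.} Here $\itPsi=\tau_1\boxplus\tau_2$, with distinct cuspidal representations $\tau_j$ of $\GL_2(\A)$ of central character $\omega_\itPi$. At a real place their weights are $\lambda_{1,v}\pm\lambda_{2,v}$ in some order. The representation $\itPi_2=\itPi^u$ is the theta lift of the corresponding unitary cuspidal representation $\itPi_1$ of $\GSO_{2,2}(\A)$.
\item[(s)] \emph{Stable.} Here $\itPsi$ is cuspidal and $L^S(s,\itPsi,\wedge^2\otimes\omega_\itPi^{-1})$ has a pole at $s=1$. The theta lift $\itPi_2$ of $\itPi_1=\itPi^u$ is the irreducible unitary cuspidal representation of $\GSO_{3,3}(\A)$ corresponding to $\itPsi$.
\end{itemize}
Conversely, every pair $(\itPsi,\omega_\itPi)$ of either shape comes from a globally generic cuspidal representation. We identify the adjoint groups of $\GSO_{2,2}$ and $\GSO_{3,3}$ with $\PGL_2\times\PGL_2$ and $\PGL_4$, so that in case (s) the group $N$ is the last column of $N_4$. In both cases
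\begin{equation}\label{E:Ad}
L^S(s,\itPi_2,\Ad)=L^S(s,\itPi_1,\Ad)\,L^S(s,\itPi_1,\std),
\end{equation}
and all three functions are holomorphic and non-zero at $s=1$. The local factors $L(s,\itPi_v,\Ad)=L(s,\itPsi_v,{\rm Sym}^2\otimes\omega_{\itPi_v}^{-1})$ are finite at $s=1$, since $\itPsi_v$ is generic and essentially unitary.

\section{Formula for Petersson norms}\label{S:Petersson}

\subsection{Local Whittaker integrals}\label{SS:alpha}

Fix a place $v$. For a function $\Phi$ on $\F_v^k$, let $\int^*\Phi$ denote the limit of $\int_L\Phi$ over growing lattices $L$ if $v$ is finite, and $\lim_{\epsilon\to0^+}\int\Phi(b)e^{-\epsilon|b|^2}db$ if $v$ is real. If $\rho$ is integrable on $\F_v^k$ and continuous at $T_0$, then Fourier inversion reads
\begin{equation}\label{E:inversion}
\int^*\Big(\int\rho(T)\psi(b\cdot T)\,dT\Big)\psi(-b\cdot T_0)\,db=\rho(T_0).
\end{equation}

Let $\pi$ be an irreducible unitary generic representation of $\GL_m(\F_v)$ or of one of the similitude groups above. Denote the Whittaker datum for the moment by $(U,\psi_U)$. For smooth vectors $x,y$ put
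\[
\alpha(x,y)=\int_{U(\F_v)}\<\pi(u)x,y\>\overline{\psi_U(u)}\,du,\qquad a_v(x)=\frac{\alpha(x,x)}{\<x,x\>}.
\]
We need this in three situations.
\begin{itemize}
\item If $v$ is finite, the integral has the same value over all large compact open subgroups \cite[\S\,2.1]{LM}, and $\alpha$ is that value.
\item If $v$ is real and $\pi$ is a discrete series, the integral converges absolutely and is continuous in $x$ and $y$ \cite[Theorems 7.2.1 and 15.2.4]{Wallach}.
\item For $\GL_4(\R)$, we apply $\int^*$ to one column at a time, starting with the last. The limits exist by Lemma \ref{L:GLm}.
\end{itemize}
In the first two situations $\alpha$ may also be computed in stages, with $\int^*$ over a normal vector subgroup as the inner integral. For real $v$ this is Fubini's theorem. For finite $v$ it holds because any compact subgroup normalizes arbitrarily large lattices. In these two situations, uniqueness of the Whittaker functional $\ell$ shows that $\alpha(x,y)$ is a constant multiple of $\ell(x)\overline{\ell(y)}$.

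On the Whittaker model of a unitary generic representation of $\GL_m(\F_v)$, consider the convergent integral
\[
B_m(W,W')=\int_{N_{m-1}\backslash\GL_{m-1}}(W\overline{W'})(\diag(g,1))\,dg,\qquad dg=|\det g|^{1-m}\prod dg_{ij}.
\]
The following lemma is known (cf.\,\cite[\S\,4]{LM}); we include a proof in \S\,\ref{SS:GLm}.

\begin{lemma}\label{L:GLm}
With $B_m$ as inner product, $\alpha(W,W')=W(1)\overline{W'(1)}$.
\end{lemma}

\subsection{Doubling local integrals}

Let $\pi$ be $\itPi_{1,v}$ or, for real $v$, any unitary discrete series of the similitude group of $G_1$. Fix a $K$-finite vector $f\in\pi$, and put
\[
Z_v(\varphi,\varphi')=\int_{G_1(\F_v)}\<\omega(g)\varphi,\varphi'\>\<\pi(g)f,f\>\,dg .
\]
Let $X_v$ be the set of linearly independent $x\in E^n(\F_v)$ with $\sfQ(x)$ in a fixed small open neighbourhood of $T_0$. The orbit $G_1(\F_v)\xi$ is closed in $X_v$. Hence for $\varphi\in C_c^\infty(X_v)$ we can choose $\beta\in C_c^\infty(G_1(\F_v))$ with
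\[
\int_{U_0(\F_v)}\beta(zg)\,dz=\varphi(g^{-1}\xi),\qquad\text{and we put}\quad f_\varphi=\pi(\beta)f .
\]

\begin{lemma}\label{L:transfer}
Let $\varphi,\varphi'\in C_c^\infty(X_v)$.

(1) For $u\in U_2(\F_v)$, the integral $Z_v(\omega(u)\varphi,\varphi')$ converges absolutely. The same holds with any $K$-finite matrix coefficient of $\pi$.

(2) For $u\in U_1(\F_v)$,
\[
\int^*_{N(\F_v)}Z_v(\omega(b\,p(u))\varphi,\varphi')\,\overline{\psi_2(b)}\,db=\int_{U_0(\F_v)}\<\pi(zu)f_\varphi,f_{\varphi'}\>\,dz .
\]
\end{lemma}

The proof is in \S\,\ref{SS:transfer}. Suppose that $Z_v(\omega(u)\varphi,\varphi')=\<\pi_2(u)x,y\>$ on $U_2(\F_v)$, for a representation $\pi_2$ as in \S\,\ref{SS:alpha}. Integrating (2) against $\overline{\psi_1}$ over $U_0\backslash U_1\simeq N_n$ gives
\begin{equation}\label{E:transfer}
\alpha(x,y)=\alpha(f_\varphi,f_{\varphi'}).
\end{equation}
(For real $v$ this last integration converges absolutely, because $\pi$ is a discrete series.)

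\subsection{Petersson norms and adjoint $L$-values}

In this subsection cusp forms are smooth, factorizable, and spherical outside $S$. Schwartz functions are factorizable and equal to the characteristic function of $E^n(\o_v)$ for $v\notin S$. The local inner products at $v\in S$ are scaled so that their product is the Petersson product. Write $\Delta_j^S=\Delta^S_{G_j}$.

\begin{thm}[Rallis inner product formula \cite{GQT}]\label{T:Rallis}
Let $f\in\itPi_1$ be $K$-finite. Suppose that for $v\in S$ the function $\<\omega(g)\varphi_v,\varphi_v'\>$ is absolutely integrable on $G_1(\F_v)$ against the $K$-finite matrix coefficients of $\itPi_{1,v}$. Then
\[
\<\theta(f,\varphi),\theta(f,\varphi')\>=r_0\cdot\frac{L^S(1,\itPi_1,\std)}{\Delta_1^S\Delta_2^S}\prod_{v\in S}Z_v(\varphi_v,\varphi_v'),
\]
where $r_0\in\Q^\times$ depends only on $\F$, $S$, and the case.
\end{thm}

\begin{proof}
For the full isometry groups this is \cite[Theorem 11.3]{GQT}, which applies because the lift is cuspidal. The unramified doubling integrals at $s=\frac12$ contribute $L^S(1,\itPi_1,\std)/\Delta_2^S$ times the volume $1/\Delta_1^S$ \cite{LR}. At $v\in S$, the value at $s=\frac12$ is $Z_v$ by dominated convergence. The formula extends to finite sums of irreducible representations, since inequivalent ones have orthogonal lifts. It remains to make the standard change of groups (cf.\,\cite{GI}).

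In case (s), the Petersson product over $\SO_{3,3}$ defines at each place an $\SO_{3,3}$-invariant functional on $\omega\otimes\overline\omega$. The character $\det$ of $\O_{3,3}$ does not occur in the theta correspondence with $\Sp_8$, since $4<6$ \cite{SZ}. So the functional is $\O_{3,3}$-invariant, and the Petersson products over $\SO_{3,3}$ and $\O_{3,3}$ agree up to a power of $2$.

In case (e), extend $f$ from $\SO(E)(\A)$ to a function on $\O(E)(\A)$ that is left invariant under $\O(E)(\F)$, right invariant under $\prod_{v\notin S}\O(E)(\o_v)$, and zero off the product of these three groups. This changes its theta lift and its matrix coefficient on $\SO(E)(\F_S)$ by powers of $2$. On the rest of $\O(E)(\F_S)$ the matrix coefficient vanishes. This follows from the support unless $\det g_v=-1$ for all $v\in S$. In that event $g$ interchanges two discrete series of different weights at a real place.

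Finally, up to a fixed ratio of Tamagawa numbers, the Petersson product on a similitude group is the average over $c\in\A^{\times2}\F^\times\backslash\A^\times$ of the Petersson products on the isometry group of the translates by an element of similitude $c$. Choose these elements integral outside $S$. Apply the formula to the translated data, undo the translation in $Z_v$ by conjugating the variable, and average over $c$.
\end{proof}

\begin{lemma}\label{L:unfold}
The form $\theta(f,\varphi)$ is factorizable. If $\varphi_v\in C_c^\infty(X_v)$ for $v\in S$, then $W_{\theta(f,\varphi)}(1)=W_{f_\varphi}(1)/\Delta_1^S$, where $f_\varphi$ is formed at all places of $S$.
\end{lemma}

\begin{proof}
This is the familiar unfolding (cf.\,\cite{GRS}). Integration over $N(\F)\backslash N(\A)$ restricts the theta series to $\sfQ^{-1}(T_0)$. The points with $x_1=0$ contribute nothing, because they are fixed by the $(1,2)$ root subgroup of $N_n$, on which $\psi_2$ is non-trivial. Unfolding the orbit $G_1(\F)\xi$ and using $\xi p(u)=u\xi$ gives
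\[
W_{\theta(f,\varphi)}(1)=\int_{U_0(\A)\backslash G_1(\A)}W_f(g)\varphi(g^{-1}\xi)\,dg .
\]
Applied to translates of $(f,\varphi)$, this shows that $W_{\theta(f,\varphi)}$ is factorizable, and hence so is $\theta(f,\varphi)$.

Let $v\notin S$ and write $g=utk$ by the Iwasawa decomposition. Integrality of $g^{-1}\xi$ forces both simple roots to have absolute value at least $1$ on $t$, while $W_f(g)\ne0$ forces the opposite inequalities. So $t$ is integral, and then so is $p(u)$. The places outside $S$ therefore contribute the volume $1/\Delta_1^S$. The places in $S$ give $W_{f_\varphi}(1)$.
\end{proof}

\begin{prop}\label{P:Petersson}
There is $r\in\Q^\times$, depending only on $\F$, $S$, and the type of $\itPi$, such that for all non-zero $f\in\itPi^u$ as above,
\[
\<f,f\>\prod_{v\in S}a_v(f_v)=r\cdot\frac{L^S(1,\itPi,\Ad)}{\zeta^S(2)\zeta^S(4)}\cdot|W_f(1)|^2 .
\]
\end{prop}

\begin{proof}
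For a unitary cuspidal representation $\tau$ of $\GL_m(\A)$, the Rankin--Selberg method gives
\[
\<f,f'\>=m\cdot\frac{L^S(1,\tau,\Ad)}{\zeta^S(2)\cdots\zeta^S(m)}\prod_{v\in S}B_m(W_v,W_v'),
\]
where $\prod_{v\in S}W_v$ and $\prod_{v\in S}W_v'$ are the restrictions of $W_f$ and $W_{f'}$ to $\GL_m(\F_S)$ (\cite[\S\,4]{JS}, \cite[\S\,4]{LM}). By this and \S\,\ref{SS:alpha}, there are constants $c_1,c_2$ such that
\begin{equation}\label{E:cj}
\prod_{v\in S}\alpha(f_v,f_v)=c_j\cdot\frac{L^S(1,\itPi_j,\Ad)}{\Delta_j^S}\cdot|W_f(1)|^2\qquad(f\in\itPi_j).
\end{equation}
By Lemma \ref{L:GLm}, $c_1=4$ in case (e) and $c_2=4$ in case (s). So it suffices to prove $c_2=r_0c_1$.

Take a $K$-finite $f\in\itPi_1$ with $W_f(1)\neq0$. For $v\in S$ take $\varphi_v\ge0$, non-zero at $\xi$ and with support so close to $\xi$ that $W_{f_\varphi}(1)\neq0$. Put $\theta=\theta(f,\varphi)$, which is non-zero by Lemma \ref{L:unfold}. By Lemma \ref{L:transfer}-(1), Theorem \ref{T:Rallis} applies to $(\omega(u)\varphi,\varphi)$ and computes $\<\itPi_2(u)\theta,\theta\>$ for $u\in U_2(\F_S)$. Now (\ref{E:transfer}) yields
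\[
\prod_{v\in S}\alpha(\theta_v,\theta_v)=r_0\cdot\frac{L^S(1,\itPi_1,\std)}{\Delta_1^S\Delta_2^S}\prod_{v\in S}\alpha(f_{\varphi,v},f_{\varphi,v})
=r_0c_1\cdot\frac{L^S(1,\itPi_2,\Ad)}{\Delta_2^S}\cdot\left|\frac{W_{f_\varphi}(1)}{\Delta_1^S}\right|^2,
\]
where the second equality uses (\ref{E:cj}) and (\ref{E:Ad}). The last factor is $|W_\theta(1)|^2$ by Lemma \ref{L:unfold}. Hence $c_2=r_0c_1$.
\end{proof}

\section{Proof of Main Theorem}\label{S:proof}

The first lemma makes the statement of Theorem \ref{T:main} meaningful. Its proof, like the treatment of $L$-factors in Lemma \ref{L:finite}, follows \cite{Chen}.

\begin{lemma}\label{L:conjugate}
The representation ${}^\sigma\!\itPi$ is motivic, cuspidal automorphic, globally generic, and of the same type as $\itPi$.
\end{lemma}

\begin{proof}
Since $\itPi$ is motivic, $\itPsi$ is regular algebraic, and so are $\tau_1,\tau_2$ in case (e). By \cite[Th\'eor\`eme 3.13]{Clozel}, conjugation by $\sigma$ preserves regular algebraic cuspidal representations, permuting the archimedean components. In case (s) it also preserves the pole of the twisted exterior square $L$-function \cite[Theorem 3.6.2]{GR}. So by \S\,\ref{SS:GT}, $({}^\sigma\!\itPsi,{}^\sigma\!\omega_\itPi)$ comes from a globally generic cuspidal $\itPi'$ of the same type as $\itPi$.

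A generic representation of $\GSp_4(\F_v)$ is determined by its central character and its lift to $\GL_4(\F_v)$. This identifies $\itPi'$ with ${}^\sigma\!\itPi$ at the real places, and $\itPi'$ is motivic. At a finite place the lift is given by the similitude theta correspondence with $\GSO_{3,3}$ \cite{GT}. Conjugating the Weil representation by $\sigma$ only replaces $\psi_v$ by $\sigma\circ\psi_v$, and the similitude correspondence is independent of $\psi_v$. Hence ${}^\sigma\!\itPi_v$ lifts to ${}^\sigma\!\itPsi_v$, and $\itPi'_v\simeq{}^\sigma\!\itPi_v$.
\end{proof}

Put $t_v=1$ for real $v$. For each $v$ let $a(\itPi_v)=a_v(\itPi_v^u(t_v)f_v)$, where $f_v$ is the component of the newform.

\begin{lemma}\label{L:finite}
For finite $v$, we have $\sigma a(\itPi_v)=a({}^\sigma\!\itPi_v)$ and $\sigma L(1,\itPi_v,\Ad)=L(1,{}^\sigma\!\itPi_v,\Ad)$.
\end{lemma}

\begin{proof}
Let $\phi$ be the unique matrix coefficient of $\itPi_v$ that is bi-invariant under $t_v{\rm K}_vt_v^{-1}$ and has $\phi(1)=1$. Then $\sigma\circ\phi$ is the corresponding matrix coefficient of ${}^\sigma\!\itPi_v$. The number $a(\itPi_v)$ is the integral of $\phi\psi_U^{-1}$ over a large compact open subgroup of $U(\F_v)$. This is a finite sum with rational weights, because ${\rm vol}(\o_v)^4\in\Q$. Write $\sigma(\psi_v(x))=\psi_v(ax)$ with $a\in\o_v^\times$. Conjugation by $\diag(a^3,a^2,1,a)$ turns $\psi_U$ into $\sigma\circ\psi_U$, and preserves both $\sigma\circ\phi$ and the measure. The first identity follows.

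The $L$-parameter of ${}^\sigma\!\itPsi_v$ is the $\sigma$-conjugate of that of $\itPsi_v$, up to an unramified quadratic twist \cite[\S\,7]{Henniart}. The twist disappears in ${\rm Sym}^2$, which gives the second identity.
\end{proof}

\begin{prop}\label{P:arch}
For real $v$, we have $I_v>0$ and
\[
\frac{a(\itPi_v)\,L(1,\itPi_v,\Ad)}{\zeta_v(2)\zeta_v(4)\cdot I_v^2}=\frac{\lambda_{1,v}-\lambda_{2,v}+1}{2^{\lambda_{1,v}-\lambda_{2,v}+5}}.
\]
\end{prop}

This is proved in \S\,\ref{S:arch}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $t=(t_v)_v$ and $e=\prod_{v\mid\infty}(-1)^{\lambda_{2,v}}$. The two forms $f_{\itPi^\vee}(g\varepsilon_\infty)$ and $\overline{f_\itPi(g)}|\nu(g)|^{-\sf w}$ in $\itPi^\vee$ are newforms at the finite places and highest weight vectors of the minimal ${\rm U}(2)$-type of $D_{(\lambda_{1,v},\lambda_{2,v})}$ at the real places. So the first is $\gamma$ times the second for some $\gamma\in\C$.

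Compare their $\psi_U^{-1}$-Whittaker functions at $t$. The rational element $\varepsilon'=\diag(-1,1,1,-1)$ inverts $\psi_U$ and lies in every ${\rm K}_v$. At a real place, $\varepsilon'\varepsilon=\diag(1,-1,1,-1)$ acts on the newform by $(-1)^{\lambda_{2,v}}$. Thus $e\prod I_v=\gamma|\nu(t)|^{-\sf w}\prod I_v$, that is, $\gamma=e|\nu(t)|^{\sf w}$.

Let $f\in\itPi^u$ be the right translate of $f_\itPi|\nu|^{-{\sf w}/2}$ by $t$. Then
\[
\Vert f_\itPi\Vert=\gamma\<f,f\>,\qquad|W_f(1)|^2=|\nu(t)|^{-\sf w}\prod_{v\mid\infty}I_v^2 .
\]
Propositions \ref{P:Petersson} and \ref{P:arch} now give
\[
\frac{L(1,\itPi,\Ad)}{\zeta_\F(2)\zeta_\F(4)\cdot\Vert f_\itPi\Vert}=\frac er\cdot\prod_{v\mid\infty}\frac{\lambda_{1,v}-\lambda_{2,v}+1}{2^{\lambda_{1,v}-\lambda_{2,v}+5}}\cdot\prod_{v\in S,\ v\nmid\infty}\frac{a(\itPi_v)L(1,\itPi_v,\Ad)}{\zeta_v(2)\zeta_v(4)}.
\]
By Lemma \ref{L:conjugate}, the same formula holds for ${}^\sigma\!\itPi$ with the same $S$ and $r$. The sign $e$ and the product over the real places are rational and unchanged by permuting those places. The last product is Galois equivariant by Lemma \ref{L:finite}.
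\end{proof}

\section{The archimedean Whittaker integral}\label{S:arch}

Fix a real place $v$, and put
\[
\lambda=\lambda_{1,v},\qquad\mu=-\lambda_{2,v},\qquad\kappa_1=\lambda+\mu,\qquad\kappa_2=\lambda-\mu,
\]
so that $\kappa_1>\kappa_2\ge2$. Whatever the type of $\itPi$, we use the local pair (e) over $\R$. We write $d^\times y=dy/y$ on $(0,\infty)$.

\subsection{Reduction to two Gaussian integrals}

Let $G^0=(\SL_2(\R)\times\SL_2(\R))/\{\pm1\}$ be the identity component of $G_1(\R)$. Realize the unitary discrete series of $\GSO_{2,2}(\R)$ of weights $(\kappa_1,\kappa_2)$ in its $\psi_1$-Whittaker model, with inner product $B_2\otimes B_2$. We form $Z_v$ with the vector $W$ given by
\[
W([{\bf n}(s_1){\bf m}(y_1)k_{\theta_1},{\bf n}(s_2){\bf m}(y_2)k_{\theta_2}])=\prod_{j=1}^2e^{-2\pi is_j}\,y_j^{\kappa_j/2}e^{-2\pi y_j}\,e^{-i\kappa_j\theta_j}.
\]
Both $W$ and its matrix coefficient vanish on $G_1(\R)\smallsetminus G^0$, and
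\begin{equation}\label{E:norm}
\<W,W\>=(4\pi)^{-2\lambda}\Gamma(\kappa_1)\Gamma(\kappa_2).
\end{equation}

Parametrize $U_0\backslash G^0$ by $g=[{\bf n}(ru){\bf m}(rt)k_{\theta_1},{\bf m}(r/t)k_{\theta_2}]$ with $r,t>0$ and $u\in\R$. For $\theta_1=\theta_2=0$ we have
\begin{equation}\label{E:coordinates}
g^{-1}\xi=\left(\bp0&r^{-1}\\0&0\ep,\bp-t^{-1}&-u\\0&t\ep\right),\qquad W(g)=e^{-2\pi iru}r^\lambda t^\mu e^{-2\pi r(t+t^{-1})}.
\end{equation}
The measure is $r^{-1}d^\times r\,d^\times t\,du\,d\theta_1d\theta_2$. Indeed, this measure is invariant. At $\xi$ the fibre measure on pairs $(x,y)$ is $dx_{11}dx_{12}dx_{22}dy_{12}dy_{22}$, whose Jacobian in our parameters is $\pm1$. The angles run over a torus of volume $2\pi^2$. Equivalently, the measure on $G^0$ modulo its maximal compact subgroup is $\pi^2$ times the product of the two hyperbolic areas.

By (\ref{E:coordinates}),
\[
\mathcal W(\varphi)=\int_{U_0\backslash G^0}W(g)\varphi(g^{-1}\xi)\,dg
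\]
converges for all Schwartz functions $\varphi$ and is a $(U,\psi_U)$-equivariant tempered distribution. Put
\begin{gather*}
\varphi^\circ(x,y)=z_-(x)^\lambda z_+(y)^\mu e^{-\pi\sum(x_{jk}^2+y_{jk}^2)},\\
z_-(x)=x_{11}-x_{22}+i(x_{12}+x_{21}),\qquad z_+(y)=y_{11}+y_{22}-i(y_{12}-y_{21}).
\end{gather*}
The element $[k_{\theta_1},k_{\theta_2}]$ multiplies $\varphi^\circ$ by $e^{i(\kappa_1\theta_1+\kappa_2\theta_2)}$. The $z_\pm$ are isotropic linear forms on the positive and negative planes of $E$. So in the Fock model $\varphi^\circ$ is a product of lowest weight vectors for ${\rm U}(2)$, of weights $(-\lambda,0)$ and $(0,\mu)$. It is therefore a lowest weight vector of weight $(-\lambda,\mu)$.

\begin{lemma}\label{L:reduction}
We have $a(\itPi_v)=|\mathcal W(\varphi^\circ)|^2/Z_v(\varphi^\circ,\varphi^\circ)$.
\end{lemma}

\begin{proof}
Since $\kappa_1\neq\kappa_2$, the representation of $G^0$ generated by $W$ induces to an irreducible discrete series of $\O_{2,2}(\R)$. For such a representation, $Z_v$ is a continuous positive semidefinite form on the Schwartz space, and the quotient by its radical, if non-zero, is the irreducible theta lift to $\Sp_4(\R)$ (\cite[\S\,2]{Li}; see also \cite{He}). It is non-zero by Lemma \ref{L:Z} below. This lift is one of the two summands of $\itPi_v\vert_{\Sp_4(\R)}$ \cite{HK,Paul}. Write $\varphi\mapsto[\varphi]$ for the quotient map. Every ${\rm U}(2)$-type of $D_{(\lambda,-\mu)}$ has highest weight with first coordinate at least $\lambda$, whereas $[\varphi^\circ]$ generates the type $(\mu,-\lambda)$. So the lift is $D_{(\mu,-\lambda)}$, and $[\varphi^\circ]$ is a non-zero multiple of $f_v$.

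It remains to prove that
\[
\alpha([\varphi],[\varphi'])=\mathcal W(\varphi)\overline{\mathcal W(\varphi')}
\]
for all Schwartz functions. For $\varphi,\varphi'\in C_c^\infty(X_v)$ this follows from (\ref{E:transfer}) and Lemma \ref{L:GLm}, as $W_\varphi(1)=\mathcal W(\varphi)$. Working in one variable at a time, we need only show that a $(U,\psi_U)$-equivariant tempered distribution vanishing on $X_v$ is zero. By $N$-equivariance it is supported on $\sfQ^{-1}(T_0)$, hence on $\{x=0\}$. Being of finite order, it is killed by a power of $\sum x_{jk}\,\partial/\partial y_{jk}$. This vector field generates the action of $N_2$, so it acts on the distribution by a non-zero scalar. Thus the distribution vanishes.
\end{proof}

\subsection{Evaluation of the integrals}

\begin{lemma}\label{L:Z}
We have $Z_v(\varphi^\circ,\varphi^\circ)=\pi^{4-\lambda-\mu}\,\Gamma(\lambda)\Gamma(\mu+1)\,\<W,W\>/(\lambda+\mu+1)$.
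\end{lemma}

\begin{proof}
The integrand is bi-invariant under the maximal compact subgroup of $G^0$. Let $g=[{\bf m}(e^{2a}),{\bf m}(e^{2b})]$, $X=\cosh^2a$, and $Y=\cosh^2b$. Then $g$ scales the diagonal entries of $x\in E$ by $e^{\pm(a-b)}$ and the other two by $e^{\pm(a+b)}$. Note that $\cosh(a-b)\cosh(a+b)=X+Y-1$.

The Gaussian $e^{-\pi(|g^{-1}x|^2+|x|^2)}$ on $E(\R)$ has mass $\frac14(X+Y-1)^{-1}$. For the associated probability measure, the linear forms $A=z_\pm(g^{-1}x)$ and $B=\overline{z_\pm(x)}$ satisfy
\[
\mathbb E(A^2)=\mathbb E(B^2)=0,\qquad\mathbb E(AB)=\frac1{2\pi}\left(\frac1{\cosh(a-b)}+\frac1{\cosh(a+b)}\right)=\frac{\sqrt{XY}}{\pi(X+Y-1)}.
\]
Wick's formula gives $\mathbb E(A^kB^k)=k!\,\mathbb E(AB)^k$, so
\[
\<\omega(g)\varphi^\circ,\varphi^\circ\>=\frac{\lambda!\,\mu!}{16\,\pi^{\lambda+\mu}}\cdot\frac{(XY)^{(\lambda+\mu)/2}}{(X+Y-1)^{\lambda+\mu+2}}.
\]
The matrix coefficient of $W$ at $g$ is $X^{-\kappa_1/2}Y^{-\kappa_2/2}\<W,W\>$, and the radial measure is $\pi^2(4\pi)^2dX\,dY$. The lemma follows from
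\[
\int_1^\infty\!\!\int_1^\infty\frac{Y^\mu\,dX\,dY}{(X+Y-1)^{\lambda+\mu+2}}=\frac1{\lambda(\lambda+\mu+1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:W}
We have $I_v>0$ and $\mathcal W(\varphi^\circ)=i^\lambda\,2^{-\lambda-4}\pi^2I_v$.
\end{lemma}

\begin{proof}
We express both quantities by
\[
J=\int_0^\infty y^{2\mu}e^{-4\pi y^2}h(y)\,dy>0,\qquad h(y)=(1+y^2)^{-1/2}e^{-2\pi\sqrt{1+y^{-2}}},
\]
using the classical formula
\begin{equation}\label{E:Gauss}
\int_0^\infty e^{-\pi(a^2y^2+b^2y^{-2})}dy=\frac{e^{-2\pi ab}}{2a}\qquad(a,b>0).
\end{equation}

Insert (\ref{E:coordinates}) into $\mathcal W(\varphi^\circ)$. The shift $u\mapsto u-ir$ shows that
\[
\int_\R(t-t^{-1}+iu)^\mu e^{-\pi u^2-2\pi iru}du=e^{-\pi r^2}\cdot e^{\pi w^2}\Big(\frac{-1}{2\pi}\frac{d}{dw}\Big)^\mu e^{-\pi w^2}\Big\vert_{w=t-t^{-1}+r}.
\]
Hence $\mathcal W(\varphi^\circ)=2\pi^2i^\lambda e^{-2\pi}(-2\pi)^{-\mu}M^{(\mu)}(1)$, where for $A>0$
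\[
M(A)=\int_0^\infty\!\!\int_0^\infty r^{-1}e^{-\pi[(At-t^{-1}+r)^2+4r/t+r^{-2}]}\,d^\times r\,d^\times t .
\]
Substitute $x=At-t^{-1}$, and put $c=At+t^{-1}=\sqrt{x^2+4A}$. Then $d^\times t=dx/c$ and
\[
M(A)=\int_\R\int_0^\infty\frac{e^{-2\pi cr}}{c}\,e^{-\pi(x^2+r^2+r^{-2})}\,\frac{dr}{r^2}\,dx .
\]
Replace $e^{-2\pi cr}/c$ by $2\int_0^\infty e^{-\pi(c^2y^2+r^2y^{-2})}dy$. The $x$-integral is now Gaussian, and the $r$-integral is (\ref{E:Gauss}) in the variable $1/r$. We obtain $M(A)=\int_0^\infty e^{-4\pi Ay^2}h(y)\,dy$, and so
\[
\mathcal W(\varphi^\circ)=2^{\mu+1}\pi^2i^\lambda e^{-2\pi}J .
\]

In (\ref{E:Iv}) put $b=\mu-s_2$ and $s=s_1+s_2+\lambda-\mu+1$. This gives
\[
I_v=2^{\lambda-\mu+1}e^{-2\pi}\iint\Gamma_\R(s+b)\cdot2^{-s}\Gamma_\R(s+2\mu+1)\cdot\Gamma_\R(b)\Gamma_\R(s+1)\,\frac{ds\,db}{(2\pi i)^2}.
\]
Write the first two factors as $2\int_0^\infty e^{-\pi x^2}x^{s+b}d^\times x$ and $2^{2\mu+2}\int_0^\infty e^{-4\pi y^2}y^{s+2\mu+1}d^\times y$. By Mellin inversion, the integrals over $b$ and $s$ give $2e^{-\pi x^{-2}}$ and $2(xy)^{-1}e^{-\pi(xy)^{-2}}$. Applying (\ref{E:Gauss}) in the variable $1/x$, we find
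\[
I_v=2^{\lambda+\mu+6}e^{-2\pi}\int_0^\infty\!\!\int_0^\infty y^{2\mu}e^{-4\pi y^2}e^{-\pi(x^2+(1+y^{-2})x^{-2})}\,\frac{dx}{x^2}\,d^\times y=2^{\lambda+\mu+5}e^{-2\pi}J .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:arch}]
Put $P=\Gamma(\kappa_1)\Gamma(\kappa_2)\Gamma(\lambda)\Gamma(\mu+1)$. The three lemmas and (\ref{E:norm}) give
\[
a(\itPi_v)=2^{2\lambda-8}\pi^{3\lambda+\mu}(\lambda+\mu+1)\,I_v^2/P .
\]
With $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, we have
\[
L(1,\itPi_v,\Ad)=\Gamma_\R(2)^2\,\Gamma_\C(\kappa_1)\Gamma_\C(\kappa_2)\Gamma_\C(\lambda)\Gamma_\C(\mu+1)=16\pi^{-2}(2\pi)^{-3\lambda-\mu-1}P .
\]
Since $\zeta_v(2)\zeta_v(4)=\pi^{-3}$, the proposition follows.
\end{proof}

\begin{rmk}
The Whittaker function in \cite{CI} is $\pi^{(3\lambda+\mu+5)/2}$ times ours. After this rescaling, Proposition \ref{P:arch} agrees with the constant $2^{\lambda+\mu+5}\pi^{3\lambda+\mu+5}(\lambda+\mu+1)^{-1}$ found there by a global argument.
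\end{rmk}

\section{Local Fourier inversion}\label{S:local}

We fix $v$ and identify groups with their $\F_v$-points.

\subsection{Proof of Lemma \ref{L:GLm}}\label{SS:GLm}

After conjugating by a diagonal matrix of signs, we may assume that the generic character is $\psi(\sum u_{j,j+1})$. Let $R$ denote right translation. For $1\le k\le m$ put
\[
B^{(k)}(W,W')=\int_{N_{k-1}\backslash\GL_{k-1}}(W\overline{W'})(\diag(g,{\bf 1}_{m-k+1}))\,|\det g|^{k-m}dg .
\]
Thus $B^{(m)}=B_m$ and $B^{(1)}(W,W')=W(1)\overline{W'(1)}$.

Let $k\ge2$, and assume that $B^{(k)}$ converges on smooth vectors. Fibre the integral over the last row $T$ of $g$. For $b$ in the $k$-th column of $N_m$ we get
\[
B^{(k)}(R(b)W,W')=\int\rho(T)\psi(b\cdot T)\,dT,\qquad\rho(T)=|\det g_T|^{k-1-m}B^{(k-1)}(R(g_T)W,R(g_T)W'),
\]
where $g_T\in\GL_{k-1}$ has last row $T$, and $\rho$ is integrable.

The integral defining $\rho(T)$ converges for every $T\ne0$ and is continuous in $T$. For finite $v$ this follows from smoothness. For real $v$, Sobolev's inequality bounds $|W(gh)|^2$, uniformly for $h$ in a compact subset of $\GL_{k-1}$, by finitely many integrals $\int_\Omega|DW(gh')|^2dh'$, with $\Omega\subset\GL_{k-1}$ compact and $DW$ a derivative of $W$. As $B^{(k)}(DW,DW)<\infty$, this is an integrable majorant.

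In particular $B^{(k-1)}$ converges on smooth vectors. By (\ref{E:inversion}) at $T=(0,\dots,0,1)$, integration over the $k$-th column against the generic character turns $B^{(k)}$ into $B^{(k-1)}$. Descending induction on $k$ proves the lemma.\qed

\subsection{Proof of Lemma \ref{L:transfer}}\label{SS:transfer}

Let $\Vert g\Vert$ be the operator norm of $g\in G_1$ on $E$. Let $\phi$ be a $K$-finite matrix coefficient of $\pi$, and put $\eta_0=(n-1)/2$. We first show that
\begin{equation}\label{E:decay}
|\phi(g)|\ll\Vert g\Vert^{-\eta}\quad\text{on $G_1$, for some }\eta>\eta_0 .
\end{equation}
Tempered matrix coefficients are bounded by a multiple of Harish-Chandra's function $\Xi(g)\ll\Vert g\Vert^{-2\eta_0+\epsilon}$. This covers real $v$. For finite $v$, the matrix coefficients of a Langlands quotient are bounded by a multiple of the spherical function attached to its real exponent, hence of $\Xi(g)\Vert g\Vert^{\delta}$, with $\delta$ as follows. In case (e), $\delta$ is twice the larger exponent of the two $\GL_2$ factors, and these exponents are less than $\frac14$ \cite[Theorem 9.3]{GJ}. In case (s), $\delta$ is twice the largest exponent of the unitary twist of $\itPsi_v$, which is less than $\frac12$ \cite[Corollary 2.5]{JS}. In both cases $\delta<\eta_0$, which proves (\ref{E:decay}).

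Next, for $T$ near $T_0$, we choose a continuous family $\xi_T\in X_v$ with $\sfQ(\xi_T)=T$, and Haar measures on the stabilizers $H_T$, such that
\begin{equation}\label{E:stabilizer}
\sup_T\int_{H_T}\Vert h\Vert^{-\eta'}dh<\infty\qquad\text{for all }\eta'>\eta_0 .
\end{equation}
The right action of $\GL_n$ does not change stabilizers. In case (s) we may take $\xi_T\in\xi\GL_3$, so $H_T=U_0$ and (\ref{E:stabilizer}) is clear. In case (e), orthogonalization and scaling reduce us to
\[
\xi_T=\left(\bp0&1\\t&0\ep,y_0\right),\qquad y_0=\bp-1&0\\0&1\ep,
\]
with $t$ small. Up to a null set, $H_T$ consists of the elements $[h_b,y_0h_by_0]$ with $h_b=\left(\begin{smallmatrix}1&b\\-tb&1\end{smallmatrix}\right)$. We use the Haar measure $db/|1+tb^2|$. The integral is then comparable to
\[
\int_{\F_v}\max(1,|b|)^{-2\eta'}\,|1+tb^2|^{\eta'-1}db,
\]
where we may assume $\frac12<\eta'<1$. The part where $|1+tb^2|\ge\frac12$ is bounded. On the rest $|b|\asymp|t|^{-1/2}$, and rescaling $b$ shows that it contributes $O(|t|^{\eta'-1/2})$. This proves (\ref{E:stabilizer}). Note that for these measures, a fixed neighbourhood of $1$ in $G_1$ meets each $H_T$ in a set of volume bounded below.

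Let $\varphi$ be a smooth function with compact support in the set of linearly independent tuples. This class is stable under $\omega(U_2)$. For $x\in X_v$ put
\[
A(x)=\int_{G_1}\varphi(g^{-1}x)\phi(g)\,dg .
\]
By Witt's theorem, $(g,T)\mapsto g\xi_T$ is an open surjection onto $X_v$. So as $x=g_x\xi_T$ runs over a compact set, we may keep $g_x$ in a compact set, and the integrand is supported in $g_xH_TC$ for a fixed compact set $C$. The integral of $\Vert g\Vert^{-\eta'}$ over $g_xH_TC$ is bounded by a constant times the integral in (\ref{E:stabilizer}). Take $\eta_0<\eta'<\eta$. By (\ref{E:decay}), the region $\Vert g\Vert>R$ contributes $O(R^{\eta'-\eta})$ to $A(x)$, locally uniformly in $x$. Hence $A$ converges absolutely and is continuous on $X_v$. This proves (1).

For (2), let $\phi(g)=\<\pi(g)f,f\>$. Since $\sfQ$ is $G_1$-invariant and submersive on $X_v$,
\[
Z_v(\omega(b)\varphi,\varphi')=\int\rho(T)\psi(b\cdot T)\,dT,\qquad\rho(T)=\int_{\sfQ^{-1}(T)}A(x)\overline{\varphi'(x)}\,\frac{dx}{d\sfQ},
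\]
and $\rho$ is continuous with compact support. By (\ref{E:inversion}), the left-hand side of (2) for $u=1$ is
\[
\rho(T_0)=\int_{U_0\backslash G_1}\int_{G_1}\varphi(g^{-1}\xi)\,\overline{\varphi'(g'^{-1}\xi)}\,\<\pi(g)f,\pi(g')f\>\,dg\,dg'=\int_{U_0}\<\pi(z)f_\varphi,f_{\varphi'}\>\,dz .
\]
For general $u$, apply this to $\omega(p(u))\varphi$. Since $\xi p(u)=u\xi$ and $U_0$ is central in $U_1$, we may take $f_{\omega(p(u))\varphi}=\pi(u)f_\varphi$.\qed

\end{document}
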